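\documentclass[11pt, a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}^{s,2}_0(\Omega)}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\L}{\operatorname{L}}
\renewcommand{\d}{\,\mathrm{d}}

\title[The sublinear Lane-Emden spectrum is not discrete]{The spectrum of the sublinear fractional Lane-Emden equation on the ball is not discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the set of all eigenvalues of the Lane-Emden equation with exponent $1<q<2$, for the Laplacian and for the fractional Laplacian. First, we prove that this set has a finite accumulation point on the ball in every dimension $n\geq 2$, and on other sets with enough dihedral symmetry. This gives a negative answer to a question of Brasco and Franzina. Then, we prove that the spectrum of the ball has accumulation points of every finite order.
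\end{abstract}

\maketitle

\section{Introduction}
This work concerns the eigenvalues of the Lane-Emden equation which lie above the first one. Let $n \geq 2$, $0<s\leq 1$, $1<q<2$, and let $\Omega\subset\R^n$ be a bounded open set. We denote by $\D$ the completion of $C_0^\infty(\Omega)$ for the norm
\[
[u]:=\Bigl(\int_{\R^n}|\xi|^{2s}|\hat u(\xi)|^2\d\xi\Bigr)^{1/2}.
\]
Its square is the Dirichlet integral if $s=1$, and a constant multiple of the Gagliardo energy if $s<1$. The spectrum $\Spec(\Omega)$ is the set of all $\lambda>0$ for which the problem
\begin{equation}\label{eq:eigen}
(-\Delta)^s v=\lambda|v|^{q-2}v \quad\text{in }\Omega,\qquad v\in\D,\qquad \|v\|_{\L^q(\Omega)}=1,
\end{equation}
has a weak solution. For a closed subspace $Y\neq\{0\}$ of $\D$, set
\[
\Lambda_q(Y):=\min\bigl\{[v]^2 : v\in Y,\ \|v\|_{\L^q(\Omega)}=1\bigr\}.
\]

The first eigenvalue is $\Lambda_q(\D)$, and it is known to be isolated in large classes of sets. This is due to Brasco, De Philippis and Franzina \cite{BDF} for $s=1$, to Franzina and Licheri \cite{FL} for $s<1$ and $C^{1,1}$ sets, and to Ataei and Tavakoli \cite{AT} for $s<1$ and Wiener regular sets. The question behind these results is whether the whole spectrum is discrete, and whether it is exhausted by the Lusternik-Schnirelmann eigenvalues, as in the linear theory. For $s=1$, both properties hold on an interval, see \cite{O}. Brasco and Franzina \cite{BF1} showed that both can fail on a set with infinitely many components. Whether they hold on regular sets is one of the open problems in their survey \cite{BF2}.

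We prove that both properties fail on the ball. Write $x=(r\cos\vartheta,r\sin\vartheta,z)$ with $z\in\R^{n-2}$, and call $\{r=0\}$ the axis. For $n=2$, the axis is the origin. Let $R_\alpha$ be the rotation $\vartheta\mapsto\vartheta+\alpha$, and let $\tau$ be the reflection $\vartheta\mapsto-\vartheta$. If $\Omega$ is invariant under $R_{2\pi/k}$ and $\tau$, we define
\[
X_k:=\{u\in\D : u\circ R_{2\pi/k}=u,\ u\circ\tau=-u\}.
\]

\begin{thm}\label{thm:main}
There is $k_0=k_0(n,s,q)$ with the following property. Assume that $k\geq k_0$, that $\Omega$ is invariant under $R_{2\pi/k}$ and $\tau$, and that $\Omega$ meets the axis. Then, the eigenvalue $\Lambda_q(X_k)$ is the limit of a strictly increasing sequence of eigenvalues. If $s=1$, this holds whenever $k>\frac{2}{2-q}$.
\end{thm}

The theorem applies to the ball for all $n\geq2$, $0<s\leq1$ and $1<q<2$. For $s=1$, it also applies to the equilateral triangle if $q<4/3$, and to the square and the cube if $q<3/2$. To our knowledge, no connected set with a smooth boundary and a non-discrete spectrum was known, even for $s=1$.

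One reason for the interest in \eqref{eq:eigen} is the porous medium equation $\partial_t w+(-\Delta)^s(|w|^{m-1}w)=0$ with $m=\frac1{q-1}$. Its large time profiles are given by the critical points of
\[
E(u):=\frac12[u]^2-\frac1q\int_\Omega|u|^q\d x,
\]
see \cite{BV,FV}. A standard way to prove that such a flow selects a single profile is the {\L}ojasiewicz-Simon inequality, see \cite{Si,FS}. It asserts that $|E(v)-E(u)|^{\alpha}\leq C\|E'(v)\|$ for some $\alpha\in(0,1)$ and all $v$ near a given critical point $u$.

\begin{cor}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some bounded interval contains infinitely many eigenvalues which are not Lusternik-Schnirelmann eigenvalues.
\item There are critical points $u_j$ and $u\neq0$ of $E$ such that $u_j\to u$ in $\D$ and $E(u_j)<E(u)$ for all $j$. In particular, the {\L}ojasiewicz-Simon inequality fails at $u$.
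\end{enumerate}
\end{cor}

In the second part, we show that accumulation points can accumulate in turn. For a set $S\subset\R$, let $S'$ be its set of accumulation points, and put $S^{(1)}:=S'$ and $S^{(N+1)}:=(S^{(N)})'$. If $\Omega$ is invariant under all the rotations $R_\alpha$, we define
\[
A_k:=\{u\in\D : u\circ R_{\pi/k}=-u\}.
\]

\begin{thm}\label{thm:order}
Assume that $\Omega$ is invariant under all the rotations $R_\alpha$ and meets the axis. Then, there is a prime $p=p(n,s,q)$ such that
\[
\Lambda_q(A_{kp^N})\in\Spec(\Omega)^{(N)},\qquad\text{for all integers } k,N\geq1.
\]
In particular, the set $\Spec(\Omega)^{(N)}$ is unbounded for every $N$.
\end{thm}

The proofs compare two rates. A solution in $X_k$ or $A_k$ changes sign $2k$ times around the axis. For large $k$, this forces it to decay there at least like $(r/k)^{\gamma}$, where
\[
\gamma:=\frac{2s}{2-q}.
\]
The potential $(q-1)|u|^{q-2}$ of the linearized equation is then at least of size $(k/r)^{2s}$, which exceeds the Hardy threshold. Thus, the solution has infinite Morse index, in directions which break its symmetry. By the Borsuk-Ulam theorem, the topology of the sublevel sets of $E$ must change infinitely often just below the energy of the symmetric minimizer.

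We do not decide whether the spectrum of the ball is countable, or whether every sign-changing solution of the porous medium equation has a single limit profile. We also make no claim about smooth sets without symmetry.

The paper is organized as follows. Section \ref{sec:prelim} collects the notation and the topological tools. In Section \ref{sec:index}, we prove the decay at the axis and the infinite Morse index. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:accumulation}, and Theorem \ref{thm:order} in Section \ref{sec:order}.

Finally, we credit the ideas that we borrow. The role of the vanishing order $\gamma$, and homogeneous solutions with many nodal sectors, appear in the work of Soave and Terracini \cite{ST} for $s=1$, see also \cite{To} for $s<1$. For the unstable obstacle problem, which corresponds to $q=1$, singular solutions were built by symmetry in \cite{AW}, and the instability of cross-shaped singularities was shown in \cite{MW}. The accumulation of solutions at a singular solution of infinite index is familiar from radial supercritical problems \cite{JL}. Equivariant minimax arguments below the energy of the fixed points are classical \cite{Be,CP}, and Section \ref{sec:order} uses a cohomological form of the essential values of \cite{DL}.

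\section{Preliminaries}\label{sec:prelim}
Throughout, $\Omega$ meets the axis. After a translation along the axis, we assume that $0\in\Omega$. We write $B_\rho(x_0)$ for open balls, $B_\rho:=B_\rho(0)$, and $\theta:=q-1\in(0,1)$. Note that
\begin{equation}\label{eq:gamma}
2s+\gamma\theta=\gamma .
\end{equation}

\subsection{Function spaces}
Functions in $\D$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the inner product associated with $[\,\cdot\,]$. The embedding $\D\subset\L^2(\Omega)$ is compact. Hence, a closed subspace $Y\subset\D$ has a basis $(e_i)$ which is orthogonal for both inner products, and for each $\mu>0$ only finitely many $e_i$ satisfy $[e_i]^2\leq\mu\|e_i\|_{\L^2}^2$. Let $P_\mu$ be the orthogonal projection of $Y$ onto their span. It commutes with every linear bijection of $Y$ that preserves both norms, and
\begin{equation}\label{eq:proj}
\|u-P_\mu u\|_{\L^2}\leq\mu^{-1/2}[u],\qquad u\in Y.
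\end{equation}
For $u,v$ in a bounded subset of $\D$, H\"older's inequality gives
\begin{equation}\label{eq:lip}
\Bigl|\int_\Omega|u|^q\d x-\int_\Omega|v|^q\d x\Bigr|\leq C\|u-v\|_{\L^2}.
\end{equation}
Besides $X_k$ and $A_k$, we use the space $Z_k:=\{u\in\D: u\circ R_{2\pi/k}=u\}$. Whenever one of these three spaces appears, $\Omega$ is assumed to have the corresponding symmetries.

\subsection{Solutions and critical values}
By a solution we mean a critical point of $E$, that is, a weak solution $u\in\D$ of
\[
(-\Delta)^su=|u|^{q-2}u,\quad\text{in }\Omega.
\]
The functional $E$ is $C^1$ and coercive, and its gradient is a compact perturbation of the identity. Therefore, $E$ satisfies the Palais-Smale condition. Every solution satisfies $[u]^2=\int_\Omega|u|^q \d x\leq C[u]^q$, so the set of solutions is bounded and compact. A number is called regular if it is not a critical value of $E$ on $\D$.

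A pair $(\lambda,v)$ solves \eqref{eq:eigen} exactly when $\|v\|_{\L^q}=1$ and $u=\lambda^{-1/(2-q)}v$ is a solution. In this case
\begin{equation}\label{eq:c}
E(u)=c(\lambda):=-\frac{2-q}{2q}\,\lambda^{-\frac{q}{2-q}} .
\end{equation}
The map $c$ is an increasing homeomorphism from $(0,\infty)$ onto $(-\infty,0)$, and it carries $\Spec(\Omega)$ onto the set of negative critical values. Minimizing along rays gives $\min_YE=c(\Lambda_q(Y))$.

Each of $X_k$, $A_k$ and $Z_k$ is the fixed space of a finite group of linear isometries preserving $E$. The gradient of $E$ at a fixed point is itself fixed. Hence, critical points of the restriction of $E$ to one of these spaces are solutions.

\subsection{Deformations}
Let $Y$ be one of these spaces, and set $Y^a:=\{u\in Y:E(u)<a\}$. A deformation of $Y$ is a continuous map $(t,u)\mapsto\eta_t(u)$ from $[0,1]\times Y$ to $Y$ with $\eta_0=\mathrm{id}$ and $E(\eta_t(u))\leq E(u)$. We use the following standard lemma, see \cite[Ch.~II]{St} and \cite{Ba}.

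\begin{lem}\label{lem:deform}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let a finite group act on $Y$ by linear isometries preserving $E$. If $a\leq b$ and all points of $[a,b]$ are regular, there are $\delta>0$ and an equivariant deformation with $\eta_1(Y^{b+\delta})\subset Y^{a-\delta}$.
\item Let $U\subset Y$ be a neighborhood of the set of solutions in $Y$ with energy $c$. For every small $\delta>0$, there is a deformation with $\eta_1(Y^{c+\delta})\subset Y^{c-\delta}\cup U$.
\end{enumerate}
\end{lem}

\subsection{Equivariant cohomology}\label{sec:borel}
This subsection is needed only for Theorem \ref{thm:order}. Let $p$ be a prime and $G=\Z/p\Z$. We denote by $H^*$ singular cohomology with coefficients in the field $\Z/p\Z$. For a pair of $G$-spaces, $H_G^*(X,X_0):=H^*(EG\times_GX,EG\times_GX_0)$ is Borel cohomology. We use three facts, see \cite[Ch.~III]{tD} and \cite{AP}. They follow from the Serre spectral sequence, the K\"unneth and Thom isomorphisms, and Borel's localization theorem, respectively.

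\begin{enumerate}[label=(H\arabic*)]
\item If $H^*(X,X_0)=0$, then $H_G^*(X,X_0)=0$.
\item Let $G$ act trivially on $X$, and let $X_0$ be open in $X$. Then
\[
H_G^*(X,X_0)=H^*(X,X_0)\otimes H^*(BG),
\]
and $H^i(BG)\neq0$ for all $i\geq0$. If $D$ is a closed ball centered at $0$ in a finite dimensional orthogonal representation $V$, then
\[
H_G^*\bigl((X,X_0)\times(D,\partial D)\bigr)=H^*(X,X_0)\otimes H_G^*(D,\partial D),
\]
and $H_G^i(D,\partial D)=0$ for $i<\dim V$.
\item Let $X_0\subset X$ be invariant open subsets of a finite dimensional representation. Then, the restriction to the fixed points, $H_G^j(X,X_0)\to H_G^j(X^G,X_0^G)$, is an isomorphism for all large $j$.
\end{enumerate}

\section{Decay at the axis and infinite Morse index}\label{sec:index}
We set
\[
\mathcal M(u;x_0,\rho):=\Bigl(\frac1{|B_\rho|}\int_{B_\rho(x_0)}u^2\d x\Bigr)^{1/2},
\qquad \ell:=\max\{2,\lfloor\gamma\rfloor+1\}.
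\]
If $s=1$, then $\gamma>2$, and an integer $K$ satisfies $K\geq\ell$ exactly when $K>\gamma$.

\begin{lem}\label{lem:decay}
Let $K\geq\ell$, and let $u$ be a solution in $X_K$ or in $A_K$. Assume that $x_0$ lies on the axis and $B_R(x_0)\subset\Omega$. Then,
\[
\mathcal M(u;x_0,\rho)\leq C_0\Bigl(\frac\rho K\Bigr)^{\gamma},\qquad 0<\rho\leq\rho_*,
\]
where $C_0$ depends only on $n,s,q$, and $\rho_*>0$ depends only on $n,s,q,K,R,\Omega$.
\end{lem}

\begin{proof}
We take $x_0=0$ and omit it from the notation. Constants $C$ depend only on $n,s,q$, while $C_1$ may also depend on $R$ and $\Omega$.

Let $\Pi$ be the projection which removes the angular Fourier modes $e^{\mathrm im\vartheta}$ with $|m|<K$. It is an orthogonal projection on $\L^2(B_\rho)$ for every $\rho$. It annihilates all polynomials of degree less than $\ell$, because $\ell\leq K$. Moreover,
\begin{equation}\label{eq:poincare}
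\|\Pi\phi\|_{\L^2(B_\rho)}\leq K^{-2}\|\partial_\vartheta^2\phi\|_{\L^2(B_\rho)}.
\end{equation}
Hence $\|\Pi\phi\|_{\L^2(B_1)}\leq CK^{-t}\|\phi\|_{H^t(\R^n)}$ for $t=0$ and $t=2$. By interpolation, this also holds for $t=2s$. For a smooth function $\phi$, we apply \eqref{eq:poincare} to $\phi$ minus its Taylor polynomial of degree $\ell-1$ at $0$. Since $\ell\geq2$, this gives
\begin{equation}\label{eq:taylor}
\mathcal M(\Pi\phi;\rho)\leq CK^{-2}\rho^{\ell}\sup_{B_\rho}|D^\ell\phi|.
\end{equation}

Let $f:=|u|^{q-2}u$. This function has the same symmetries as $u$, so $\Pi u=u$ and $\Pi f=f$. By Jensen's inequality, $\mathcal M(f;\rho)\leq\mathcal M(u;\rho)^\theta$. Let $\Phi$ be the fundamental solution of $(-\Delta)^s$. It is a multiple of $|x|^{2s-n}$, or of $\log|x|$ if $n=2$ and $s=1$. In both cases, $|D^\ell\Phi(x)|\leq C|x|^{2s-n-\ell}$.

Fix $i\geq1$ and $\rho=2^{-i}R$. We split
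\[
u=h+\sum_{j=0}^{i-1}u_j,\qquad u_0:=\Phi*(f1_{B_{2\rho}}),\qquad u_j:=\Phi*\bigl(f1_{B_{2^{j+1}\rho}\setminus B_{2^j\rho}}\bigr)\quad\text{for }j\geq1 .
\]
Each piece is fixed by $\Pi$, since the kernel and the cutoffs are radial.

The function $h=u-\Phi*(f1_{B_R})$ is $s$-harmonic in $B_R$, and the set of solutions is bounded in $\L^2$. Interior estimates for $s$-harmonic functions, see \cite{BB} for $s<1$, give $|D^\ell h|\leq C_1$ in $B_{R/2}$. Thus $\mathcal M(h;\rho)\leq C_1\rho^\ell$ by \eqref{eq:taylor}.

For $j\geq1$, we have $|D^\ell u_j|\leq C(2^j\rho)^{2s-\ell}\mathcal M(f;2^{j+1}\rho)$ in $B_\rho$. By \eqref{eq:taylor} and $K^{-2}\leq K^{-2s}$,
\begin{equation}\label{eq:piece}
\mathcal M(u_j;\rho)\leq CK^{-2s}\,2^{-j\ell}(2^j\rho)^{2s}\,\mathcal M(u;2^{j+1}\rho)^\theta .
\end{equation}
The same bound holds for $j=0$. Indeed, if $g\in\L^2$ is supported in $\overline{B_2}$ and $\zeta$ is a fixed smooth cutoff equal to $1$ on $B_1$, then $\|\zeta\,(\Phi*g)\|_{H^{2s}(\R^n)}\leq C\|g\|_{\L^2}$. Therefore $\|\Pi(\Phi*g)\|_{\L^2(B_1)}\leq CK^{-2s}\|g\|_{\L^2}$, and we rescale. In the logarithmic case, the rescaling adds a constant, which $\Pi$ removes.

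Put $N_i:=(2^{-i}R)^{-\gamma}\mathcal M(u;2^{-i}R)$ and $\kappa:=\ell-\gamma>0$. Summing the estimates and using \eqref{eq:gamma}, we obtain $N_0\leq C_1$ and
\[
N_i\leq CK^{-2s}\sum_{j=0}^{i-1}2^{-j\kappa}N_{i-1-j}^\theta+C_12^{-i\kappa},\qquad i\geq1.
\]
Choose $\delta>0$ such that $\delta\sum_{j\geq0}2^{-j\kappa}2^{(j+1)\kappa/2}\leq\frac12$. Since $2s/(1-\theta)=\gamma$, Young's inequality yields
\[
N_i\leq\delta\sum_{j=0}^{i-1}2^{-j\kappa}N_{i-1-j}+C_2K^{-\gamma}+C_12^{-i\kappa},
\]
with $C_2=C_2(n,s,q)$. By induction, $N_i\leq2C_2K^{-\gamma}+2C_12^{-i\kappa/2}$ for all $i\geq0$. For large $i$, this is at most $3C_2K^{-\gamma}$. Radii which are not of the form $2^{-i}R$ cost one more factor depending on $n$ and $\gamma$.
\end{proof}

We say that a function has frequency $k\geq0$ if it has the form $a(r,z)\cos k\vartheta+b(r,z)\sin k\vartheta$. In the integrals below, $|u|^{q-2}v^2$ equals $0$ where $v=0$, and $+\infty$ where $u=0\neq v$.

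\begin{prop}\label{prop:index}
There is $M=M(n,s,q)\geq\ell$ with the following property. Let $K\geq1$ and $k\geq0$ be integers such that either
\[
K\geq M(1+k),\qquad\text{or}\qquad s=1,\ k=0,\ K>\gamma .
\]
Then, for every $d\geq1$, there is a subspace $V\subset C_0^\infty(\Omega)$ with $d\leq\dim V<\infty$, which is invariant under all $R_\alpha$ and consists of functions of frequency $k$, such that
\begin{equation}\label{eq:index}
(q-1)\int_\Omega|u|^{q-2}v^2\d x\geq4[v]^2
\end{equation}
for all $v\in V$ and all solutions $u$ in $X_K$ or in $A_K$.
\end{prop}

\begin{proof}
Fix $R>0$ with $B_{2R}\subset\Omega$, and let $\rho_*\leq R$ be as in Lemma \ref{lem:decay}.

Consider the first case. Fix a nonzero smooth function $\psi=\psi(r,z)$ with compact support in $\{\frac12<|x|<1,\ r>\frac14\}$. For $\rho\leq\rho_*$, let $V_\rho$ be the span of $\psi(x/\rho)\cos k\vartheta$ and $\psi(x/\rho)\sin k\vartheta$. Every $v\in V_\rho$ satisfies
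\[
\|v\|_{\L^\infty}^2\leq C\rho^{-n}\|v\|_{\L^2}^2,\qquad
[v]^2\leq\|v\|_{\L^2}^{2-2s}\|\nabla v\|_{\L^2}^{2s}\leq C\Bigl(\frac{1+k}\rho\Bigr)^{2s}\|v\|_{\L^2}^2,
\]
with $C=C(n,s)$. We apply Jensen's inequality to the convex function $t\mapsto t^{(q-2)/2}$ and the probability measure $\|v\|_{\L^2}^{-2}v^2\d x$. Together with Lemma \ref{lem:decay} and $\gamma(2-q)=2s$, it gives
\[
\int_\Omega|u|^{q-2}v^2\d x\geq c\Bigl(\frac K\rho\Bigr)^{2s}\|v\|_{\L^2}^2\geq c'\Bigl(\frac K{1+k}\Bigr)^{2s}[v]^2,
\]
where $c,c'>0$ depend only on $n,s,q$. We choose $M\geq\ell$ such that $(q-1)c'M^{2s}\geq8$.

As $\rho\to0$, unit vectors of $V_\rho$ tend to $0$ in $\L^2$ by scaling, and hence weakly in $\D$. So we can choose $\rho_1,\dots,\rho_d\leq\rho_*$ one after another, with $\rho_{i+1}<\rho_i/2$ and
\[
|\langle v_i,v_j\rangle|\leq\tfrac1d[v_i][v_j],\qquad v_i\in V_{\rho_i},\ v_j\in V_{\rho_j},\ i\neq j.
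\]
Let $V$ be the sum of the spaces $V_{\rho_i}$. If $v=\sum_iv_i$, then $[v]^2\leq2\sum_i[v_i]^2$, and the $v_i$ have disjoint supports. This proves \eqref{eq:index}.

Now consider the second case. For $n=2$, the variable $z$ is to be ignored. For small $\rho$, the shell $Q_\rho:=\{\rho/2<r<\rho,\ |z|<R/2\}$ has measure comparable to $\rho^2$. It is covered by at most $C\rho^{2-n}$ balls of radius $2\rho$ centered at points $(0,z)$ with $|z|<R/2$. By Lemma \ref{lem:decay}, the mean of $u^2$ over $Q_\rho$ is at most $C\rho^{2\gamma}$. Since $\gamma(2-q)=2$, Jensen's inequality gives
\[
\int_{Q_\rho}|u|^{q-2}\d x\geq c>0,
\]
with $c$ independent of $\rho$ and $u$.

Take $v=\chi(z)\psi(r)$, where $\chi$ is a fixed cutoff supported in $\{|z|<R\}$ and equal to $1$ on $\{|z|<R/2\}$. The function $\psi$ is supported in $(2^{-J-1}\rho,2\rho)$, equals $1$ on $[2^{-J}\rho,\rho]$, and satisfies $0\leq\psi\leq1$ and $|\psi'|\leq C/r$. Then $[v]^2=\int|\nabla v|^2\d x\leq C$, independently of $J$ and $\rho$, while $\int|u|^{q-2}v^2\d x\geq cJ$. We fix $J$ so large that \eqref{eq:index} holds for $v$. Finally, $V$ is the span of $d$ such functions with disjoint supports.
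\end{proof}

The functional $E$ is not $C^2$. The next lemma replaces its second order expansion.

\begin{lem}\label{lem:drop}
Let $K$ and $V$ be as in Proposition \ref{prop:index}, and let $\mathcal K$ be a compact set of solutions in $X_K$ or in $A_K$. Then, there are $\epsilon>0$ and a neighborhood $U$ of $\mathcal K$ in $\D$ such that
\[
E(u+v)\leq E(u)+E'(u)v-\tfrac12[v]^2,\qquad\text{for } u\in U,\ v\in V,\ [v]\leq\epsilon .
\]
\end{lem}

\begin{proof}
The derivative of $|t|^q/q$ is locally absolutely continuous, and the second derivative is $(q-1)|t|^{q-2}$. Taylor's formula gives
\[
\frac{|a+b|^q}q\geq\frac{|a|^q}q+|a|^{q-2}ab+\frac{q-1}2(|a|+|b|)^{q-2}b^2,\qquad a,b\in\R .
\]
Hence, it is enough to find $U$ and $\epsilon$ such that
\[
(q-1)\int_\Omega(|u|+|v|)^{q-2}v^2\d x\geq2[v]^2 .
\]
Otherwise, the opposite inequality holds along sequences $u_j\to u\in\mathcal K$ and $v_j\to0$ in $V\setminus\{0\}$. After passing to a subsequence, $u_j\to u$ almost everywhere, and $v_j/[v_j]\to w\in V$ uniformly, with $[w]=1$. Fatou's lemma gives $(q-1)\int_\Omega|u|^{q-2}w^2\d x\leq2$, which contradicts \eqref{eq:index}.
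\end{proof}

\section{Accumulation of eigenvalues}\label{sec:accumulation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k_0:=M$. Under either assumption on $k$, Proposition \ref{prop:index} applies to solutions in $X_k$ and to test functions of frequency $0$.

We work in $Z:=Z_k$. The map $\sigma u:=-u\circ\tau$ is an isometric involution of $Z$ which preserves $E$, and its fixed space is $X_k$. Write $u^\pm:=\frac12(u\pm\sigma u)$. Then $u^+\in X_k$ and $[u]^2=[u^+]^2+[u^-]^2$. Let $u_*$ minimize $E$ on $X_k$, and set
\[
m:=E(u_*)=c(\Lambda_q(X_k))<0 .
\]
By \eqref{eq:c}, we have to show that $[a,m)$ contains a critical value for every $a<m$. Suppose that all points of $[a,m)$ are regular.

The set $Z^a$ is bounded. For $u\in Z^a$, \eqref{eq:lip} gives
\[
m\leq E(u^+)\leq E(u)+C\|u^-\|_{\L^2}<a+C\|u^-\|_{\L^2}.
\]
Thus $\|u^-\|_{\L^2}$ is bounded away from zero on $Z^a$. By \eqref{eq:proj}, there is $\mu$ such that the map $h(u):=P_\mu u^-$ has no zero on $Z^a$. Note that $h(\sigma u)=-h(u)$.

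Take $V$ from Proposition \ref{prop:index}, with frequency $0$ and with dimension larger than the rank of $P_\mu$. Then $V\subset Z$, and $\sigma v=-v$ for $v\in V$. By Lemma \ref{lem:drop} with $\mathcal K=\{u_*\}$, there is $\epsilon>0$ such that
\[
E(u_*+v)\leq m-\tfrac12\epsilon^2,\qquad v\in V,\ [v]=\epsilon .
\]
Choose $b$ with $\max\{a,m-\frac12\epsilon^2\}<b<m$. Lemma \ref{lem:deform}(a) gives a $\sigma$-equivariant map $\eta_1:Z^b\to Z^a$. Since $\sigma(u_*+v)=u_*-v$, the map
\[
v\mapsto h\bigl(\eta_1(u_*+v)\bigr)
\]
is continuous and odd on the sphere $\{v\in V:[v]=\epsilon\}$, and it has no zero there. Its values lie in a space of dimension less than $\dim V$. This contradicts the Borsuk-Ulam theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The $j$-th Lusternik-Schnirelmann eigenvalue is the infimum of $\max_{v\in A}[v]^2$ over the compact symmetric sets $A\subset\D$ of Krasnosel'skii genus at least $j$ on which $\|v\|_{\L^q}=1$. Let $P_\mu$ be the projection associated with $Y=\D$. If $j$ exceeds its rank, then $A$ contains a point with $P_\mu v=0$, and \eqref{eq:proj} gives $[v]^2\geq c\mu$ with $c=c(q,\Omega)>0$. So these eigenvalues tend to infinity, and (i) follows from Theorem \ref{thm:main}.

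For (ii), take solutions $u_j$ whose energies increase strictly to $m<0$. A subsequence converges to a solution $u$ with $E(u)=m$. Since $E'(u_j)=0$ and $E(u_j)\neq E(u)$, the {\L}ojasiewicz-Simon inequality cannot hold at $u$.
\end{proof}

\begin{rem}
Let $s=1$, $n=2$ and $q<3/2$. A solution on the unit square extends by odd reflections to any domain tiled by $N$ squares of the integer grid, and its energy is multiplied by $N$. Hence, the spectrum of every such domain is not discrete, whether or not the domain has a symmetry.
\end{rem}

\section{Accumulation points of every order}\label{sec:order}
In this section, $\Omega$ is invariant under all the rotations $R_\alpha$. We fix an odd prime $p\geq2M$, where $M$ is the constant of Proposition \ref{prop:index}. We also fix an open interval $I\subset(-\infty,0)$, and we assume that the regular values are dense in $I$. This assumption will be justified in the proof of Theorem \ref{thm:order}.

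\begin{defn}
Let $Y$ be one of the spaces $A_k$. We call $c\in I$ essential for $Y$ if every neighborhood of $c$ contains regular values $a<b$ with $H^*(Y^b,Y^a)\neq0$. The set of these values is denoted by $S(Y)$.
\end{defn}

\begin{lem}\label{lem:essential}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every point of $S(Y)$ is a critical value of $E$.
\item If $a<b$ are regular values in $I$ and $[a,b]\cap S(Y)=\emptyset$, then $H^*(Y^b,Y^a)=0$.
\item If $\min_YE\in I$, then $\min_YE\in S(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The regular values form an open set. If all points of $[a,b]$ are regular, then the inclusion $Y^a\subset Y^b$ is a homotopy equivalence by Lemma \ref{lem:deform}(a). This proves (a).

For (b), compactness of $[a,b]$ and density of the regular values give regular values $a=a_0<\dots<a_J=b$ with $H^*(Y^{a_{i+1}},Y^{a_i})=0$ for all $i$. The claim follows from the exact sequences of triples.

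For (c), take regular values $a<\min_YE<b$. Then $Y^a=\emptyset\neq Y^b$, so $H^0(Y^b,Y^a)\neq0$.
\end{proof}

Fix $k\geq1$, and set
\[
Y:=A_k,\qquad F:=A_{pk}.
\]
The map $u\mapsto u\circ R_{2\pi/(pk)}$ generates an action of $G=\Z/p\Z$ on $Y$. The angular modes of functions in $Y$ are the odd multiples of $k$, and the action fixes those which are multiples of $pk$. Since $p$ is odd, the fixed space is $F$. For $a<b$, let
\[
\iota_{a,b}:H_G^*(Y^b,Y^a)\to H_G^*(F^b,F^a)=H^*(F^b,F^a)\otimes H^*(BG)
\]
be the restriction map.

\begin{lem}\label{lem:local}
Let $a<b$ be regular values in $I$ with $H^*(F^b,F^a)\neq0$. Then $\iota_{a,b}\neq0$ and $H^*(Y^b,Y^a)\neq0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:deform}(a) once at the level $a$ and once at the level $b$. We get $\delta>0$ and an equivariant deformation with $\eta_1(Y^a)\subset Y^{a-\delta}$ and $\eta_1(Y^b)\subset Y^{b-\delta}$. The set $Y^b$ is bounded. By \eqref{eq:proj} and \eqref{eq:lip}, there is $\mu$ such that
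\[
E\bigl(P_\mu u+t(u-P_\mu u)\bigr)\leq E(u)+\delta,\qquad u\in Y^b,\ 0\leq t\leq1 .
\]
Hence, the identity of $(Y^b,Y^a)$ is equivariantly homotopic, through maps of pairs, to $P_\mu\circ\eta_1$. This map factors through $(Y^b\cap W,Y^a\cap W)$, where $W:=P_\mu Y$ is a finite dimensional representation of $G$.

Equivariant maps and homotopies preserve fixed sets. Therefore, $\iota_{a,b}$ is a retract of the restriction map of the pair $(Y^b\cap W,Y^a\cap W)$. By (H3), $\iota_{a,b}$ is an isomorphism in all large degrees. By (H2), its target is nonzero in all large degrees. Thus $\iota_{a,b}\neq0$, and (H1) gives $H^*(Y^b,Y^a)\neq0$.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{prop:derived}
We have $S(A_{pk})\subset S(A_k)'$.
\end{prop}

\begin{proof}
Let $c\in S(F)$, and suppose that $c$ is not an accumulation point of $S(Y)$. Choose regular values $a<c<b$ in $I$ such that $[a,b]\cap S(Y)\subset\{c\}$.

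Let $a'<b'$ be regular values in $[a,b]$ which lie on the same side of $c$. By Lemma \ref{lem:essential}(b), $H^*(Y^{b'},Y^{a'})=0$. Then $H_G^*(Y^{b'},Y^{a'})=0$ by (H1), and $H^*(F^{b'},F^{a'})=0$ by Lemma \ref{lem:local}.

Now let $a'\in[a,c)$ and $b'\in(c,b]$ be regular. By the previous paragraph and the exact sequences of triples, the inclusions
\[
(Y^{b'},Y^{a'})\supset(Y^{b'},Y^a)\subset(Y^b,Y^a)
\]
induce isomorphisms in $H_G^*$, and the corresponding inclusions for $F$ induce isomorphisms in $H^*$. These isomorphisms identify $\iota_{a',b'}$ with $\iota_{a,b}$, and they respect the tensor decomposition of the targets. Since $c\in S(F)$, and $c$ is not regular, we have $H^*(F^{b'},F^{a'})\neq0$ for some such $a',b'$. Lemma \ref{lem:local} then gives
\begin{equation}\label{eq:nonzero}
\iota_{a,b}\neq0 .
\end{equation}

We claim that, for every $d\geq1$,
\begin{equation}\label{eq:divisible}
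\operatorname{im}\iota_{a,b}\subset H^*(F^b,F^a)\otimes\bigoplus_{i\geq d}H^i(BG).
\end{equation}
The right-hand side contains no nonzero class of degree less than $d$. So \eqref{eq:divisible} implies $\iota_{a,b}=0$, which contradicts \eqref{eq:nonzero}.

It remains to prove \eqref{eq:divisible}. Since $pk\geq M(1+k)$, Proposition \ref{prop:index} applies with $K=pk$. It gives a $G$-invariant space $V$ of functions of frequency $k$, with $\dim V\geq d$. We have $V\subset Y$, and the average over $G$ of every $v\in V$ is zero. As $E$ is invariant, it follows that $E'(u)v=0$ for all $u\in F$ and $v\in V$.

Let $\mathcal K$ be the compact set of solutions in $F$ with energy $c$. By Lemma \ref{lem:drop}, there are $\epsilon>0$ and a neighborhood $U$ of $\mathcal K$ in $F$ such that
\begin{equation}\label{eq:dropF}
E(u+v)\leq E(u)-\tfrac12[v]^2,\qquad u\in U,\quad v\in D:=\{w\in V:[w]\leq\epsilon\}.
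\end{equation}
Take a continuous function $\chi:F\to[0,1]$ which vanishes outside $U$ and equals $1$ on a neighborhood $U_0$ of $\mathcal K$. By Lemma \ref{lem:deform}(b), there are $0<\delta<\epsilon^2/4$ and a deformation $\eta$ of $F$ with
\[
\eta_1(F^{c+\delta})\subset F^{c-\delta}\cup U_0 .
\]
Choose regular values $a',b'\in[a,b]$ with $c-\delta<a'<c<b'<c+\delta$, and define
\[
\Theta(u,v):=\eta_1(u)+\chi(\eta_1(u))\,v,\qquad u\in F^{b'},\ v\in D.
\]
This map is equivariant. By \eqref{eq:dropF}, we have $E(\Theta(u,v))\leq E(\eta_1(u))\leq E(u)$.

Suppose that $v\in\partial D$. If $\eta_1(u)\in F^{c-\delta}$, then $E(\Theta(u,v))<a'$. Otherwise $\eta_1(u)\in U_0$, and
\[
E(\Theta(u,v))<c+\delta-\tfrac12\epsilon^2<a'.
\]
Therefore, $\Theta$ is a map of pairs
\[
\Theta:(F^{b'},F^{a'})\times(D,\partial D)\to(Y^{b'},Y^{a'}).
\]
Its restriction to $v=0$ is $\eta_1$, which is equivariantly homotopic to the inclusion of $(F^{b'},F^{a'})$ in $(Y^{b'},Y^{a'})$. By (H2), $\iota_{a',b'}$ thus factors as
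\[
H_G^*(Y^{b'},Y^{a'})\xrightarrow{\ \Theta^*\ }H^*(F^{b'},F^{a'})\otimes H_G^*(D,\partial D)\longrightarrow H^*(F^{b'},F^{a'})\otimes H^*(BG).
\]
The second arrow is the identity on the first factor, and the restriction to $0\in D$ on the second. Since $H_G^i(D,\partial D)=0$ for $i<d$, we obtain \eqref{eq:divisible} for $a',b'$, and hence for $a,b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\Sigma$ be the set of critical values of $E$, and let $m:=\min_{A_{kp^N}}E<0$. By \eqref{eq:c}, we have to show that $m\in\Sigma^{(N)}$. Suppose not. Since $\Sigma^{(N)}$ is closed, some open interval $I\subset(-\infty,0)$ contains $m$ and does not meet $\Sigma^{(N)}$. Then $\Sigma$ contains no open subinterval of $I$, because such an interval would lie in $\Sigma^{(N)}$. So the regular values are dense in $I$, and the results of this section apply. By Lemma \ref{lem:essential} and $N$ applications of Proposition \ref{prop:derived},
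\[
m\in S(A_{kp^N})\subset S(A_{kp^{N-1}})'\subset\dots\subset S(A_k)^{(N)}\subset\Sigma^{(N)}.
\]
This is a contradiction.

Finally, $\Lambda_q(A_K)\to\infty$ as $K\to\infty$. Otherwise, a sequence of normalized minimizers with $K\to\infty$ would converge in $\L^2(\Omega)$ to a function $v$ with $\|v\|_{\L^q}=1$. All the angular modes of $v$ would vanish, which is impossible. Hence $\Spec(\Omega)^{(N)}$ is unbounded.
\end{proof}

\end{document}
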